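\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Generating functions and symmetric periodic Reeb orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
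We prove that a non-degenerate, real dynamically convex starshaped hypersurface in $\R^{2n}$ which is invariant under complex conjugation carries at least $n$ simple symmetric periodic Reeb orbits. This is the main theorem of a paper by J.~Kim, S.~Kim and Kwon. Their proof uses equivariant wrapped Floer homology and, as Liu and Xie observed, has a gap. Ours uses finite-dimensional Morse theory and classical Smith theory. It also shows that if there are finitely many such orbits, then their periods are pairwise incommensurable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Seifert's question on brake orbits.}
A brake orbit of a mechanical system is a periodic motion which comes to rest twice in each period. Seifert \cite{Seifert} found one in every analytic potential well homeomorphic to an $n$-ball, and suggested that there are always $n$. The question makes sense on any compact starshaped hypersurface $\Sigma\subset\R^{2n}$ invariant under $(q,p)\mapsto(q,-p)$. The following results are known in this setting.
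\begin{itemize}
\item (Rabinowitz, \cite{Rab}) There is at least one brake orbit.
\item (Szulkin, \cite{Szu}) There are at least $n$ if $\Sigma$ is $\sqrt2$-pinched.
\item (Long--Zhang--Zhu, \cite{LZZ}; Liu--Zhang, \cite{LZ1,LZ2}) There are at least two, and in fact at least $n$, if $\Sigma$ is strictly convex and centrally symmetric.
\item (Frauenfelder--Kang, \cite{FK}) There are two or infinitely many if $n=2$ and $\Sigma$ is dynamically convex.
\end{itemize}

\subsection*{The question for Reeb flows.}
Let $W\subset\R^{2n}$ be a compact starshaped domain with smooth boundary $\Sigma$. The form $\lambda=\frac12\sum(q_j\,dp_j-p_j\,dq_j)$ restricts to a contact form $\alpha$ on $\Sigma$. Let $\rho$ be an involution of $W$ with $\rho^*\lambda=-\lambda$. A periodic Reeb orbit $\gamma$ is \emph{symmetric} if $\gamma(-t)=\rho\gamma(t)$ after a shift of time. A \emph{chord} is a Reeb trajectory $x:[0,a]\to\Sigma$ of length $a>0$ with both ends on $\mathcal L=\Sigma\cap\Fix(\rho)$. Each chord has two Maslov indices $\mu_I(x)$ and $\mu_{-I}(x)$, and $\alpha$ is \emph{real dynamically convex} if both are always at least $\frac{n+1}2$; see Section~\ref{sec:setup}. We give a proof of \cite[Theorem~1.2]{KKK}, with an additional conclusion.

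\begin{theorem}\label{thm:main}
If $\alpha$ is non-degenerate and real dynamically convex, then $\Sigma$ carries at least $n$ geometrically distinct simple symmetric periodic Reeb orbits. If their number is finite, then the periods of any two of them have irrational ratio.
\end{theorem}

The other statements in the introduction of \cite{KKK} follow as well.

\begin{corollary}\label{cor:indices}
If there are exactly $n$ orbits in Theorem~\ref{thm:main}, then chords lying on different orbits have different indices $\mu_I$.
\end{corollary}

\begin{corollary}\label{cor:iota}
In the situation of Theorem~\ref{thm:main}, let $\iota$ be an involution of $W$ which preserves $\lambda$ and commutes with $\rho$. If there are finitely many simple symmetric orbits, then all of them are $\iota$-invariant. In particular, there are always at least $n+\mathcal N$ simple symmetric orbits, where $2\mathcal N$ is the number of those which are not $\iota$-invariant.
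\end{corollary}

\begin{remark}\label{rem:gap}
The argument in \cite[Section~3.8]{KKK} treats time reversal as a free involution on the set of chords. However, it fixes every even iterate, and the final count in \cite{KKK} is a count of even iterates. This gap was pointed out by Liu and Xie \cite[Remark~1.4]{LX}, who recover the bound $n$ when $\Sigma$ is also centrally symmetric. We do not know of an earlier complete proof of Theorem~\ref{thm:main}.

The paper \cite{KKK} also states an extension to general real Liouville domains (Theorem~4.12 there), whose proof has the same gap. Our method uses the linear structure of $\R^{2n}$, and we do not prove that extension.
\end{remark}

The proof has two ingredients. Neither uses Floer theory or any result of \cite{KKK}.

\subsection*{Generating function homology.}
We discretize the action functional in the manner of Chaperon \cite{Cha}. As in the work of Givental \cite{Giv} and Th\'eret \cite{The}, the resulting functions are homogeneous, and we study the cones on which they are negative. This gives graded vector spaces $V^a$ which change only when $a$ crosses the length of a chord. Every class dies within a bounded time. Time reversal is a linear involution, and its fixed set for the length $2a$ is the model for the length $a$. Classical Smith theory therefore gives $\dim V^a\le\dim V^{2a}$. Allais \cite{All} obtained the analogous two facts on $\mathbb{C}P^d$ with generating functions, following Shelukhin \cite{She}.

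\subsection*{Counting by degrees.}
Suppose that there are only $k$ orbits. We first show that $\dim V^a=1$ for all $a$. The idea of deducing this from the two facts above and index recurrence is due to \c{C}ineli, Ginzburg and G\"urel \cite{CGG}, who prove the corresponding statement for symplectic homology. Their paper is the closest model for ours.

Two further arguments are needed for chords. The Euler characteristic of $V^a$ is not constant, and we control it by applying recurrence to its maximum. Then a Borsuk--Ulam argument shows that the degree of $V^a$ grows by at most one at each chord length. This is the step which handles the chords fixed by time reversal. Finally, we find an interval containing only $k$ chord lengths across which the degree grows by at least $n$.

\section{Generating function homology}

\subsection{Geometric setup}\label{sec:setup}
All homology groups have coefficients in $\Z_2$. The case $n=1$ is trivial, so let $n\ge2$. From now on $\alpha$ is non-degenerate and real dynamically convex.

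Since $\rho$ preserves the Liouville vector field $z/2$, it fixes the origin and commutes with the contractions $z\mapsto sz$. Hence $\rho(z)=\lim_{s\to0}\rho(sz)/s$ is linear. Its eigenspaces are complementary Lagrangians, and linear symplectic maps preserve $\lambda$. We may thus assume that $\rho(q,p)=(q,-p)$, and we put $L=\{p=0\}$.

Let $H$ be the positively $2$-homogeneous function with $H^{-1}(1)=\Sigma$, and let $J(q,p)=(-p,q)$. The vector field $J\nabla H$ is globally Lipschitz and restricts to the Reeb vector field $R$ on $\Sigma$. Its flow $\phi^t$ is $1$-homogeneous, preserves $\lambda$, and satisfies $\rho\phi^t\rho=\phi^{-t}$.

Every chord therefore lies on a simple symmetric orbit $\gamma$. Let $2T$ be its period and let $\gamma(0)\in\mathcal L$. Then $\gamma(t)\in\mathcal L$ if and only if $\gamma(t)=\gamma(-t)$, that is, $t\in T\Z$. So $\gamma$ carries exactly two chords of each length $\ell T$, $\ell\geq1$, namely
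$$
c^\ell=\gamma|_{[0,\ell T]},\qquad \bar c^{\,\ell}=\gamma(T+\cdot)|_{[0,\ell T]}.
$$
\emph{Time reversal} sends a chord $x$ of length $a$ to $t\mapsto\rho x(a-t)$. It exchanges $c^\ell$ and $\bar c^{\,\ell}$ if $\ell$ is odd, and fixes both if $\ell$ is even.

Every chord $x$ is contractible in $(\Sigma,\mathcal L)\cong(S^{2n-1},S^{n-1})$. Hence the loop formed by $x$ and its reverse bounds a disk $u$ with $u(\bar v)=\rho u(v)$. The contact structure $\xi$ has a symplectic trivialization over $u$ in which $d\rho$ becomes $I=\mathrm{diag}(\id,-\id)$; see \cite[Lemma~3.10]{FK}. In it, the linearized flow along $x$ is a path $\Phi$ in $\Sp(2n-2)$.

\begin{definition}
With $L_\pm=\Fix(\pm I)$, the \emph{Maslov indices} of $x$ are the Robbin--Salamon indices \cite{RS1}
$$
\mu_{\pm I}(x)=\mu_{\RS}(\Phi L_\pm,L_\pm).
$$
The \emph{degree} of $x$ is $|x|=\mu_I(x)-\frac{n-1}2$.
\end{definition}

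Real dynamical convexity gives $|x|\ge1$. The index can also be computed in $\R^{2n}$:
\begin{equation}\label{eq:ambient}
\mu_I(x)=\mu_{\RS}\big(d\phi^t(x(0))L,\,L\big).
\end{equation}
Indeed, add to the trivialization the frame $(z,R/2)$ of the symplectic complement of $\xi$. The linearized flow preserves this frame, so the index does not change. The full frame is a map from the disk to $\Sp(2n)$. Its restriction to the upper half circle is homotopic with fixed ends to its restriction to the real diameter, where it preserves $L$. This proves \eqref{eq:ambient}.

A solution of the linearized equation in $\xi$ with both ends in $L_+$, or both in $L_-$, extends by reflection to a periodic solution. It is therefore zero. Thus $d\phi^aL\cap L$ is the radial line, and there are finitely many chords below any given length. We call $a>0$ \emph{regular} if it is not the length of a chord.

\subsection{The discrete action functional}
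Fix $h_0>0$ so small that every chord is longer than $2h_0$, and that $\phi^h-\id$ has Lipschitz constant less than $\frac12$ for $|h|\le2h_0$. For such $h$, the equation $\phi^h(q',p)=(q,p')$ determines $(q',p')$ as a function of $(q,p)$. Put
$$
g_h(q,p)=-\tfrac12\big(\langle q,p'\rangle+\langle q',p\rangle\big).
$$
Using $(\phi^h)^*\lambda=\lambda$ and $\lambda(J\nabla H)=H$, one finds
\begin{equation}\label{eq:HJ}
\p_qg_h=-p',\qquad \p_pg_h=-q',\qquad \p_hg_h=-H(q,p').
\end{equation}
The function $g_h(q,p)$ is $C^1$ in all variables, smooth for $(q,p)\ne0$, and $2$-homogeneous in $(q,p)$. We have $g_0=-\langle q,p\rangle$. By homogeneity there is $\kappa>0$ with
\begin{equation}\label{eq:kappa}
\kappa|(q,p)|^2\le-\p_hg_h(q,p)\le\kappa^{-1}|(q,p)|^2 .
\end{equation}

Let $E_N=\R^{n(2N-1)}$ be the space of vectors $w=(q_1,p_1,q_2,\dots,p_{N-1},q_N)$, and set $p_0=p_N=0$. For $\hh\in[0,2h_0)^N$ put $|\hh|=2\sum h_i$ and
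$$
F_\hh(w)=\sum_{i=1}^N\big(g_{h_i}(q_i,p_{i-1})+g_{h_i}(q_i,-p_i)\big).
$$
In particular $F_0=\sum\langle q_i,p_i-p_{i-1}\rangle$. This quadratic form has nullity $n$. Its signature is zero, since it changes sign under $q\mapsto-q$.

The first term of the $i$th summand describes the trajectory of duration $h_i$ with initial momentum $p_{i-1}$ and final position $q_i$. By reversibility, the second describes the one with initial position $q_i$ and final momentum $p_i$. By \eqref{eq:HJ}, the partial derivatives of $F_\hh$ are, up to sign, the jumps between consecutive pieces. So the non-zero critical points of $F_\hh$ form one ray $\R_{>0}w_x$ for each chord $x$ of length $|\hh|$, and $F_\hh$ is smooth near these rays.

The next lemma is the usual index theorem for the discrete action, cf.\ \cite{RS3}.

\begin{lemma}\label{lem:index}
The Hessian of $F_\hh$ at $w_x$ has nullity $1$ and Morse index $nN+|x|-1$.
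\end{lemma}

\begin{proof}
The linearized flow $\Psi(t)$ solves $\dot\Psi=JA(t)\Psi$, where $A(t)=d^2H(x(t))$. Let $Q_t$ be the discrete action of this linear system with $A$ replaced by $0$ after time $t$. Then $Q_0=F_0$, and $Q_{|\hh|}$ is half the Hessian. As above, $\ker Q_t$ consists of the solutions $\zeta$ with $\zeta(0),\zeta(t)\in L$. This gives the nullity.

By the time-dependent form of the last equation in \eqref{eq:HJ}, the derivative $\dot Q_t$ equals $-\frac12\langle A(t)\zeta(t),\zeta(t)\rangle$ on $\ker Q_t$. This is $-\frac12$ times the crossing form of the path $\Psi L$ with $L$. A small perturbation of $\Psi$ with fixed ends makes all crossings regular, and changes neither $\mu_{\RS}$ nor the signature of $Q_{|\hh|}$. Adding up the jumps of the signature of $Q_t$ and using \eqref{eq:ambient}, we see that $Q_{|\hh|}$ has signature $-2\mu_I(x)$. Its Morse index is therefore $\frac12(\dim E_N-1)+\mu_I(x)=nN+|x|-1$.
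\end{proof}

\begin{corollary}\label{cor:super}
If a chord $x$ is the concatenation of chords $x'$ and $x''$, then $|x|\ge|x'|+|x''|$.
\end{corollary}

\begin{proof}
Choose step vectors $\hh'$ and $\hh''$ for $x'$ and $x''$, with $N'$ and $N''$ entries. On the subspace $\{p_{N'}=0\}$, which contains $w_x$, we have $F_{(\hh',\hh'')}=F_{\hh'}\oplus F_{\hh''}$. So the Hessian at $w_x$ is non-positive on a subspace of dimension $n(N'+N'')+|x'|+|x''|$. The largest dimension of such a subspace is $n(N'+N'')+|x|$.
\end{proof}

\subsection{Filtered homology}
Define
$$
U_\hh=\{F_\hh<0\},\qquad V_*(\hh)=H_{*+nN}(E_N,U_\hh).
$$
If $|\hh|>0$, then $U_\hh$ contains $\ker F_0\setminus\{0\}$, so $V_*(\hh)=\widetilde H_{*+nN-1}(U_\hh)$. If $\hh\le\hh'$ in every coordinate, then $U_\hh\subset U_{\hh'}$. For $0<a<2Nh_0$ and equal steps $h_i=a/2N$ we write $F^a$, $U^a$ and $V^a$, with a subscript $N$ when necessary.

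\begin{lemma}\label{lem:morse}
Let $\hh<\hh'$ in every coordinate, with $|\hh|$ and $|\hh'|$ regular. Up to homotopy, $U_{\hh'}$ is obtained from $U_\hh$ by attaching one cell of dimension $nN+|x|-1$ for each chord $x$ with length between $|\hh|$ and $|\hh'|$.
\end{lemma}

\begin{proof}
The sets are cones, so we work on the unit sphere. Let $\hh(a)$ be the point of length $a$ on the line through $\hh$ and $\hh'$. By \eqref{eq:kappa}, $\p_aF_{\hh(a)}<0$. So the equation $F_{\hh(f(w))}(w)=0$ defines a $C^1$ function $f$ near the compact region $\{F_\hh\ge0\ge F_{\hh'}\}$. In this region $U_{\hh(a)}=\{f<a\}$.

By Euler's identity, the critical points of $f$ with value $a$ are the unit vectors on the critical rays of $F_{\hh(a)}$. Near them $f$ is smooth, and its Hessian is a positive multiple of that of $F_{\hh(a)}$ on the sphere. The claim follows from Lemma~\ref{lem:index} and Morse theory, in the form \cite[Chapter~I]{Chang} which uses pseudo-gradients and requires only $C^1$ regularity away from the critical points.
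\end{proof}

For regular $a<b$ put $C^{a,b}_e=H_{e+nN-1}(U^b,U^a)$. The triple $(E_N,U^b,U^a)$ has the exact sequence
\begin{equation}\label{eq:les}
\cdots\to C^{a,b}_{e+1}\to V^a_e\to V^b_e\to C^{a,b}_e\to V^a_{e-1}\to\cdots .
\end{equation}
Here $C^{a,b}$ is the homology of a complex generated by the chords with length in $(a,b)$, graded by degree. If these chords all have the same length, they form a basis of $C^{a,b}$.

\begin{lemma}\label{lem:small}
For small $a>0$, the space $V^a$ is one-dimensional and lies in degree $0$. Hence for every regular $a$ its Euler characteristic is
$$
\chi(a)=1+\sum_{\operatorname{length}(x)<a}(-1)^{|x|}.
$$
\end{lemma}

\begin{proof}
For small $\delta>0$, the cones $P_\delta=\{F_0<\delta|w|^2\}$ all deformation retract to the same sphere of dimension $nN-1$. By \eqref{eq:kappa} there are inclusions $P_\delta\subset U^a\subset P_{\delta'}\subset U^{a'}$ with small $\delta,\delta',a'$. Both $P_\delta\subset P_{\delta'}$ and $U^a\subset U^{a'}$ are homotopy equivalences, so $U^a$ has the homology of that sphere. The formula for $\chi$ follows from \eqref{eq:les}.
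\end{proof}

\subsection{Uniform vanishing}

\begin{proposition}\label{prop:vanish}
There is $\Lambda>0$, independent of $N$, such that $V^a\to V^b$ is zero for all regular $a$ and $b$ with $a+\Lambda<b<2Nh_0$.
\end{proposition}

\begin{proof}
\emph{Step 1. Choice of the steps.} The pairs $\hh\le\hh'$ with $|\hh|=a$ and $|\hh'|=b$ form a convex set. The rank of $V(\hh)\to V(\hh')$ is locally constant on it. Indeed, add a small $\eps>0$ to every coordinate of a given pair. By Lemma~\ref{lem:morse}, the map of each nearby pair is isomorphic, through inclusions, to the map of this enlarged pair. So it suffices to treat one pair of our choice.

Put $\beta=\kappa h_0/2$, fix an integer $M\ge\max\{2,\pi/2\beta\}$, and let $\Lambda=2Mh_0$ and $N'=N-M$. Let the first $N'$ entries of $\hh$ be $a/2N'$ and the last $M$ be $0$. Let the first $N'$ entries of $\hh'$ be $(b-\Lambda)/2N'$ and the last $M$ be $h_0$. Write $w=(y,\pp,\qq)$, where
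$$
y\in E_{N'},\qquad \pp=(p_{N'},\dots,p_{N-1}),\qquad \qq=(q_{N'+1},\dots,q_N).
$$
The map $\Delta\pp=(p_i-p_{i-1})_{N'<i\le N}$ is a linear isomorphism. Denoting by $F'$ the first $N'$ summands of $F_\hh$, we have, by \eqref{eq:kappa},
\begin{equation}\label{eq:split}
F_\hh=F'(y,p_{N'})+\langle\qq,\Delta\pp\rangle,\qquad F_{\hh'}\le F_\hh-2\beta\big(|\pp|^2+|\qq|^2\big).
\end{equation}
Define $\pp^\circ\ne0$ by $p^\circ_{N'+i}=\sin(\pi i/M)\,v$ for a unit vector $v\in\R^n$. Then $p^\circ_{N'}=0$ and
$$
|\Delta\pp^\circ|=2\sin(\pi/2M)\,|\pp^\circ|\le2\beta|\pp^\circ|.
$$

\emph{Step 2. Every compact set $Z\subset U_\hh$ contracts in $U_{\hh'}$.} First move $\qq$ linearly to $\qq_r=\qq-r\Delta\pp$, where $r>0$ is chosen below. This does not increase $F_\hh$.

Next replace $\pp$ by $s\pp$, with $s$ decreasing from $1$ to $0$. By \eqref{eq:split}, along this homotopy $F_{\hh'}$ is at most
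$$
\big[F'(y,sp_{N'})+s\langle\qq,\Delta\pp\rangle\big]-\beta|\qq_r|^2 .
$$
The bracket is bounded on $Z\times[0,1]$. It is negative where $\pp=0$, and hence where $|\pp|\le\eta$, for some $\eta>0$. Where $|\pp|\ge\eta$, the last term tends uniformly to $-\infty$ as $r\to\infty$. So for large $r$ the whole expression is negative. We arrive at points $(y,0,\qq_r)$ with $F'(y,0)<\beta|\qq_r|^2$.

Finally move along the segment $((1-t)y,\,t\pp^\circ,\,(1-t)\qq_r)$ to the point $(0,\pp^\circ,0)$. Since
$$
t(1-t)\langle\qq_r,\Delta\pp^\circ\rangle\le\beta\big((1-t)^2|\qq_r|^2+t^2|\pp^\circ|^2\big),
$$
on this segment \eqref{eq:split} gives
$$
F_{\hh'}\le(1-t)^2\big(F'(y,0)-\beta|\qq_r|^2\big)-\beta t^2|\pp^\circ|^2<0 .
$$
Hence $U_\hh\subset U_{\hh'}$ induces zero on reduced homology.
\end{proof}

\section{Time reversal and Smith theory}

\subsection{Two facts about involutions}
Let $G=\Z_2$ act smoothly on a manifold $X$ with finite-dimensional homology, and let $H_G^*$ denote Borel cohomology, a module over $\Z_2[u]$ with $\deg u=1$. We use two classical results \cite[Chapters~III and~VII]{Bre}.
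\begin{itemize}
\item (Smith inequality) $\dim H_*(X^G)\le\dim H_*(X)$.
\item (Localization) The restriction $H^*_G(X)\to H^*_G(X^G)$ is an isomorphism in all large degrees.
\end{itemize}
The second has the following consequence of Borsuk--Ulam type.

\begin{lemma}\label{lem:BU}
Let $G$ act linearly on $E$, and let $U\subset Y\subset E$ be invariant open sets. Suppose that $H_*(E,U)$ and $H_*(Y,U)$ are one-dimensional, in degrees $i$ and $j$ respectively. If $H_*(E^G,Y^G)=0$, then $j\le i$.
\end{lemma}

\begin{proof}
The Serre spectral sequences of the two pairs have a single row. So $H_G^*(E,U)$ and $H^*_G(Y,U)$ are free $\Z_2[u]$-modules on generators of degrees $i$ and $j$. By localization, $H_G^*(E,Y)$ vanishes in large degrees. Hence the $\Z_2[u]$-linear restriction $H_G^*(E,U)\to H_G^*(Y,U)$ is not zero. It is then non-zero on the generator, so $H^i_G(Y,U)\neq0$ and $j\le i$.
\end{proof}

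\subsection{The involution on the discrete model}
For equal steps, the orthogonal involution
$$
\sigma:E_N\to E_N,\qquad (\sigma w)\text{ has coordinates }\ q_{N+1-i},\ -p_{N-i},
$$
reverses the order of the summands of $F^a$. So it preserves $F^a$, and it acts on the critical rays by time reversal. In particular, Lemma~\ref{lem:index} gives
\begin{equation}\label{eq:odd}
|c^\ell|=|\bar c^{\,\ell}|\qquad\text{for odd }\ell .
\end{equation}
A fixed vector in $E_{2N}$ has $p_N=0$ and is determined by its first half. Thus
\begin{equation}\label{eq:fix}
(E_{2N})^G=E_N,\qquad F^{2a}_{2N}|_{E_N}=2F^a_N,\qquad (U^{2a}_{2N})^G=U^a_N .
\end{equation}
Under this identification the critical ray of $c^{2\ell}$ is that of $c^\ell$. If $2a$ is regular, then so is $a$, and the Smith inequality gives
\begin{equation}\label{eq:smith}
\dim V^a_N\le\dim V^{2a}_{2N}.
\end{equation}

\section{Counting symmetric periodic Reeb orbits}

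\subsection{Index of iterates}
Let $\gamma$ be a simple symmetric orbit of period $2T$, with chords $c^\ell$ and $\bar c^{\,\ell}$. Part (a) below is due to Long, Zhang and Zhu \cite{LZZ}. Part (b) is a form of the Bott-type formula of Liu and Zhang \cite[Theorem~1.3]{LZ1}.

\begin{lemma}\label{lem:bott}
Let $x\in\{c,\bar c\}$.
\begin{enumerate}
\item[(a)] $\mu_I(x^\ell)+\mu_{-I}(x^\ell)=\mu_{\CZ}(\gamma^\ell)$.
\item[(b)] $|x^\ell|-\frac12\mu_{\CZ}(\gamma^\ell)$ depends only on $x$ and the parity of $\ell$.
\end{enumerate}
In particular $\mu_{\CZ}(\gamma)\ge n+1$, and $|c^\ell|-|\bar c^{\,\ell}|$ is the same for all even $\ell$.
\end{lemma}

\begin{proof}
In the symmetric trivialization for $x$ we have $\dot\Phi=JB(t)\Phi$, where $B$ is $2T$-periodic and $B(-t)=IB(t)I$. Its pullback by $v\mapsto v^\ell$ is a symmetric trivialization for $x^\ell$. For small $\eps>0$ consider the operators
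$$
P_s=-J\p_t-sB+(1-s)\eps,\qquad 0\le s\le1,
$$
on $2\ell T$-periodic functions. They commute with the reflection $\mathcal R\zeta(t)=I\zeta(-t)$ and with the shift $\mathcal S$ by $2T$. The $\pm1$-eigenspace of $\mathcal R$ is the space of functions on $[0,\ell T]$ with ends in $L_\pm$.

Maslov indices are spectral flows \cite[Section~7]{RS2}. Precisely, the net number of eigenvalues of $P_s$ which cross zero downwards is $\mu_{\CZ}(\gamma^\ell)+n-1$ on the whole space, and $\mu_{\pm I}(x^\ell)+\frac{n-1}2$ on the $\pm1$-eigenspace of $\mathcal R$. This proves (a).

Now complexify and decompose into eigenspaces of $\mathcal S$. Since $\mathcal R\mathcal S\mathcal R=\mathcal S^{-1}$, the reflection exchanges the eigenspaces for $\omega$ and $\bar\omega$. If $\omega\ne\pm1$, their sum therefore contributes equally to $\mu_I$ and $\mu_{-I}$. What remains is the space of $2T$-periodic functions if $\ell$ is odd, and of $4T$-periodic functions if $\ell$ is even. So $\mu_I(x^\ell)-\mu_{-I}(x^\ell)$ depends only on the parity of $\ell$. Together with (a) this gives (b).
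\end{proof}

\subsection{Index recurrence}
From now on we assume that there are only finitely many simple symmetric orbits $\gamma_1,\dots,\gamma_k$, with half-periods $T_1\le\dots\le T_k$. We have $k\ge1$, since otherwise Lemmas~\ref{lem:morse} and~\ref{lem:small} would contradict Proposition~\ref{prop:vanish}. The symbol $x_j$ stands for either $c_j$ or $\bar c_j$.

All iterates of $\gamma_j$ are non-degenerate. Hence the iteration formula \cite[Theorem~9.3.1]{Long} reads
\begin{equation}\label{eq:long}
\mu_{\CZ}(\gamma_j^\ell)=\ell r_j+\sum_i\big(2\lfloor\ell\theta_{ji}\rfloor+1\big),
\end{equation}
with an integer $r_j$ and finitely many irrational numbers $\theta_{ji}$. The next lemma is an elementary case of the index jump and recurrence theorems in \cite{LZhu,LZ1,CGG}. Call a subset of $\R_{>0}$ \emph{relatively dense} if it meets every sufficiently long interval.

\begin{lemma}\label{lem:rec}
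Let $\eps>0$ and let $\ell_0,D$ be positive integers. For a relatively dense set of $\tau$ there are even integers $m_j>\ell_0$ and integers $K_j\in D\Z$ such that $|m_jT_j-\tau|<\eps$ and, for $1\le\ell\le\ell_0$,
\begin{align}
|x_j^{m_j+\ell}|&=K_j+|x_j^\ell|,\label{eq:rec1}\\
|x_j^{m_j-\ell}|&=|x_j^{m_j+\ell}|-\mu_{\CZ}(\gamma_j^\ell),\label{eq:rec2}\\
|x_j^{m_j-\ell}|&\le|x_j^{m_j}|\le K_j.\label{eq:rec3}
\end{align}
\end{lemma}

\begin{proof}
A linear flow on a torus returns to any neighborhood of its initial point at a relatively dense set of times. So for a relatively dense set of large $\tau$, all the numbers $\tau/T_j$ and $\theta_{ji}\tau/T_j$ are as close as we wish to $2D\Z$. Let $m_j$ and $b_{ji}$ be the nearest elements of $2D\Z$. Then $m_j\theta_{ji}$ is so close to $b_{ji}$ that
$$
\lfloor(m_j\pm\ell)\theta_{ji}\rfloor=b_{ji}+\lfloor\pm\ell\theta_{ji}\rfloor\qquad(1\le\ell\le\ell_0).
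$$
Put $K_j=\frac12m_jr_j+\sum_ib_{ji}$. By \eqref{eq:long}, $\mu_{\CZ}(\gamma_j^{m_j\pm\ell})=2K_j\pm\mu_{\CZ}(\gamma_j^\ell)$. Now Lemma~\ref{lem:bott}(b) gives \eqref{eq:rec1} and \eqref{eq:rec2}.

The first inequality in \eqref{eq:rec3} follows from Corollary~\ref{cor:super}, because degrees are positive. The same corollary gives $|x_j^{m_j}|+|x_j|\le|x_j^{m_j+1}|=K_j+|x_j|$, which is the second.
\end{proof}

\subsection{The filtered homology is one-dimensional}

\begin{proposition}\label{prop:one}
For every $N$ and every regular $a<2Nh_0$, we have $\dim V^a_N=1$.
\end{proposition}

\begin{proof}
\emph{Step 1. The function $\chi$ is odd-valued and bounded.} It is odd-valued because chords come in pairs of equal length. For large $N$, Proposition~\ref{prop:vanish} and \eqref{eq:les} bound $\dim V^a$ by the number of chords with length in $(a,a+\Lambda+1)$. This number is bounded independently of $a$. So $\chi$ attains its maximum at some regular value $a_0$.

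\medskip
\emph{Step 2. There is a relatively dense set of regular $t$ such that $\dim V^t_N\le1$ whenever $2Nh_0>t+\Lambda+1$.} Choose $\ell_0$ with $\ell_0T_1>a_0+\Lambda+2$. Let $D$ be an even integer which is at least twice each of the numbers $|x_j^\ell|$ and $\mu_{\CZ}(\gamma_j^\ell)$ with $\ell\le\ell_0$. Let $\eps$ be smaller than $\frac12$, $T_1/2$, $a_0$, and the distance from $a_0$ to the set of chord lengths. Take $\tau>\Lambda+1$ as in Lemma~\ref{lem:rec}, and put $t=\tau+\eps$.

The length of $x_j^{m_j+\ell}$ differs from $\tau+\ell T_j$ by less than $\eps$. So $t$ and $\tau+a_0$ are regular. The chords with length between them are the $x_j^{m_j+\ell}$ with $0<\ell T_j<a_0$. Since $K_j$ is even, \eqref{eq:rec1} gives
$$
\chi(\tau+a_0)-\chi(t)=\chi(a_0)-1 .
$$
By the maximality of $\chi(a_0)$, we get $\chi(t)\le1$.

Suppose now that $V^t_e\ne0$. Apply Proposition~\ref{prop:vanish} and \eqref{eq:les} on both sides of $t$. They give a chord of degree $e$ with length in $(t-\Lambda-1,t)$, and a chord of degree $e+1$ with length in $(t,t+\Lambda+1)$.

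The first is some $x_j^{m_j-\ell}$ with $0\le\ell\le\ell_0$. By \eqref{eq:rec1}--\eqref{eq:rec3}, $e$ is congruent modulo $D$ to an integer in $(-D/2,0]$. The second is some $x_i^{m_i+\ell}$ with $1\le\ell\le\ell_0$. By \eqref{eq:rec1}, $e$ is congruent to an integer in $[0,D/2)$. Hence $D$ divides $e$. So $V^t$ lies in even degrees, and $\dim V^t=\chi(t)\le1$.

\medskip
\emph{Step 3. Doubling.} Let $\mathcal I$ be a compact interval of regular values in $(0,2Nh_0)$ with $a$ in its interior. For large $\nu$, the interval $2^\nu\mathcal I$ contains a value $t$ from Step~2, and $2^{\nu+1}Nh_0>t+\Lambda+1$. By Lemma~\ref{lem:morse} and \eqref{eq:smith},
$$
\dim V^a_N=\dim V^{2^{-\nu}t}_N\le\dim V^t_{2^\nu N}\le1 .
$$
Since $\chi(a)$ is odd, $V^a_N\neq0$.
\end{proof}

\subsection{Growth of the degree}
Let $d(a)$ be the degree in which $V^a_N$ is non-zero, and let $d(b\pm)$ be its one-sided limits at $b$. Put $s_j=|c_j^2|-|\bar c_j^{\,2}|$. Exchanging the names of $c_j$ and $\bar c_j$ if necessary, we assume $s_j\ge0$.

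\begin{proposition}\label{prop:jump}
Let $N$ be a power of $2$ and let $b=\ell T_j<2Nh_0$. Then $c_j^\ell$ and $\bar c_j^{\,\ell}$ are the only chords of length $b$, and
$$
|c_j^\ell|=d(b-)+1,\qquad |\bar c_j^{\,\ell}|=d(b+).
$$
Consequently $d(b+)-d(b-)$ equals $1$ if $\ell$ is odd, and $1-s_j$ if $\ell$ is even.
\end{proposition}

\begin{proof}
We drop the index $j$. Apply \eqref{eq:les} to $b\pm\eps$. By Proposition~\ref{prop:one}, the space $C=C^{b-\eps,b+\eps}$ has dimension at most $2$. So there are no further chords of length $b$, and the map $V^{b-\eps}\to V^{b+\eps}$ is zero. It follows that $C_{*+1}\to V_*^{b-\eps}$ is onto, and that the degrees of the two chords are $d(b-)+1$ and $d(b+)$ in some order.

By \eqref{eq:odd} and Lemma~\ref{lem:bott}, $|c^\ell|-|\bar c^{\,\ell}|$ equals $0$ for odd $\ell$ and $s$ for even $\ell$. So we are done if $s=0$. We assume $s>0$ and determine the order.

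The cone $U^b$ is the increasing union of the $U^a$ with $a<b$, so $H_{*+nN}(E_N,U^b)=V_*^{b-\eps}$. For a chord $x$ of length $b$, let $B_x$ be the open cone over a small ball centered at the corresponding critical point, in a Morse chart for the function $f$ of Lemma~\ref{lem:morse}. Put $Y_x=U^b\cup B_x$. By excision, $H_*(Y_x,U^b)$ is one-dimensional in degree $nN+|x|-1$. It is the summand of $C$ spanned by $x$.

Say that $x$ \emph{kills} if $H_*(Y_x,U^b)\to H_*(E_N,U^b)$ is non-zero. This does not depend on the ball, and it is equivalent to $H_*(E_N,Y_x)=0$. At least one of the two chords kills, and a chord which kills has degree $d(b-)+1$. It therefore suffices to prove the following claim.

\medskip
\noindent\textbf{Claim.} \emph{The chord $c^\ell$ kills, for every power of two $N$ with $\ell T<2Nh_0$.}

\medskip
We use induction on $\ell$. If $\ell$ is odd, then $\sigma$ preserves $U^b$ and exchanges the two chords. So both of them kill.

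Let $\ell$ be even. Since $T>2h_0$, we have $N>\ell$, so $N$ is even. The critical point of $c^\ell$ is fixed by $\sigma$, and we choose an equivariant Morse chart there. Then $Y=Y_{c^\ell}$ is invariant. By \eqref{eq:fix}, its fixed set is $Y_{c^{\ell/2}}\subset E_{N/2}$. By induction $c^{\ell/2}$ kills, that is, $H_*(E_N^G,Y^G)=0$. Lemma~\ref{lem:BU}, applied to $U^b\subset Y$, gives
$$
nN+|c^\ell|-1\le nN+d(b-).
$$
Hence $|\bar c^{\,\ell}|=|c^\ell|-s<d(b-)+1$. So $\bar c^{\,\ell}$ does not kill, and $c^\ell$ does.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the number $k$ of orbits is finite. Proposition~\ref{prop:jump}, with $N$ arbitrarily large, shows that two different orbits never carry chords of the same length. So the ratios $T_i/T_j$ with $i\neq j$ are irrational. In particular $T_1<T_j$ for $j>1$.

Apply Lemma~\ref{lem:rec} with $\ell_0=D=1$, and with $2\eps$ smaller than $T_1$ and than each $T_j-T_1$, $j>1$. Put $b_\pm=(m_1\pm1)T_1$. The only chord lengths strictly between $b_-$ and $b_+$ are the $k$ numbers $m_jT_j$. Let $N$ be a large power of $2$. Since $m_1\pm1$ is odd, Proposition~\ref{prop:jump} shows that $d$ equals $|c_1^{m_1-1}|$ just after $b_-$, and $|c_1^{m_1+1}|-1$ just before $b_+$. In between, it changes by $1-s_j$ at $m_jT_j$. By \eqref{eq:rec2} and Lemma~\ref{lem:bott},
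\begin{equation}\label{eq:count}
k\ \ge\ \sum_{j=1}^k(1-s_j)\ =\ |c_1^{m_1+1}|-1-|c_1^{m_1-1}|\ =\ \mu_{\CZ}(\gamma_1)-1\ \ge\ n .
\end{equation}
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:indices}]
If $k=n$, then \eqref{eq:count} forces $s_j=0$ for all $j$. By Proposition~\ref{prop:jump}, $d$ then increases by exactly one at each chord length $b$, and both chords of that length have degree $d(b+)$. So chords of different lengths have different indices. Chords on different orbits have different lengths.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iota}]
The involution $\iota$ sends a simple symmetric orbit to a simple symmetric orbit of the same period. If there are finitely many, then their periods are distinct by Theorem~\ref{thm:main}. So each is $\iota$-invariant, and $\mathcal N=0$. If there are infinitely many, the lower bound is trivial.
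\end{proof}

\end{document}
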